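\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Er}{E_{\rm red}}
\newcommand{\Ed}{E_{3D}}

\begin{document}

\title{Quasi-one- and quasi-two-dimensional Bose-Fermi mixtures beyond frozen
transverse profiles: uniform error bounds from weak coupling to unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the three-dimensional (3D) weak-coupling to unitarity model of a
trapped Bose-Fermi mixture to one and two dimensions without assuming a shape for
the transverse profiles, and we prove bounds on the error of the reduction. The
fermions may be superfluid or spin-polarized, and there are no fitting parameters.
Let $\lambda$ be the ratio of the weak to the strong trap frequency. At densities
where the homogeneous mixture is stable, the reduced ground-state energy is a lower
bound on the 3D energy, with a relative error of at most an explicit constant times
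$\lambda$. The constant does not depend on the atom numbers or scattering lengths.
For a cigar-shaped $^7$Li-$^6$Li mixture with $\lambda=0.01$ the error is below
$0.52\%$. A second bound, of order $\lambda^2$, involves a transverse level
spacing. We also bound the errors of the density profiles and of the two phonon
branches. For arbitrary Bose-Fermi repulsion, including phase separation, we obtain
a uniform bound of order $\lambda^{2/3}$ at fixed chemical potentials. In contrast,
the worst-case error of the existing Gaussian reductions does not vanish with
$\lambda$. An analytic version of the model is given with its own error bound.
\end{abstract}

\section{Introduction}
\label{I}

Mixtures of a Bose and a Fermi superfluid have been produced with $^7$Li-$^6$Li
\cite{ferrier}, $^{41}$K-$^6$Li \cite{yao} and $^{174}$Yb-$^6$Li \cite{roy}. In
$^{133}$Cs-$^6$Li, a condensate and a spin-polarized Fermi gas have been seen to
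confine each other \cite{desalvo}. A convenient description of these systems is a
pair of nonlinear Schr\"odinger equations whose bulk chemical potentials join the
weak-coupling and unitarity limits \cite{as08,ga}. Since the traps are often very
anisotropic, one would like to replace the three-dimensional (3D) equations by
quasi-one-dimensional (quasi-1D) or quasi-two-dimensional (quasi-2D) ones.

Kaur, Gautam and Adhikari \cite{kga} obtained such equations along the whole
crossover, with no fitting parameters, by freezing both transverse profiles in fixed
Gaussians. They tested the ground states numerically in several examples. A frozen
profile cannot swell when the interaction or the Fermi pressure reaches the
transverse level spacing. The usual remedy is a Gaussian of variable width,
introduced for bosons by Salasnich, Parola and Reatto \cite{spr} and extended to
unitary fermions \cite{as09} and to Bose-Fermi mixtures \cite{diaz}. For a single
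component one can also use the chemical potential of the transverse problem as the
reduced nonlinearity. This adiabatic approximation \cite{jkp,mmd} is usually combined
with an interpolation formula \cite{mmd,ba}. The accuracy of these reductions has
been assessed numerically, asymptotically \cite{bao07} or in perturbation theory
\cite{tc}. The rigorous results known to us \cite{lsy,sy,bmsw,blm} concern a single
Bose gas, in limits where the interaction is small compared with the transverse level
spacing. We know of no error bound that holds throughout the dimensional crossover,
even for one component.

In this paper we apply the adiabatic approximation to the Bose-Fermi crossover model
and prove that its error is small uniformly in the atom numbers and the interactions.
The approximation is an old idea, and the new results are the error bounds. They
cover the frozen regime, the transverse Thomas-Fermi regime and everything in
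between. As in Ref.~\cite{kga}, errors are measured against the 3D crossover model,
whose own accuracy as a description of the many-body system is not examined. All
results are analytic.

The paper is organized as follows. Section~\ref{II} presents the 3D model and the two
properties of it that we need. The reduced equations are derived in Sec.~\ref{III}.
In Sec.~\ref{IV} we bound the errors of the energy, the densities and the excitation
frequencies. An analytic form of the model is constructed in Sec.~\ref{V}. We compare
with earlier reductions in Sec.~\ref{VI} and summarize in Sec.~\ref{VII}.

\section{Crossover model and nonlinear equations}
\label{II}

We write a position as $(x,y)$, with $x\in\mathbb R^D$ along the weakly confined
directions, $y\in\mathbb R^d$ along the strongly confined ones, $D+d=3$ and $r=|y|$.
The quasi-1D case is $D=1$ and the quasi-2D case is $D=2$. For $i=B,F$, with $j$ the
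other component, the 3D equations of Ref.~\cite{kga} are
\begin{equation}\label{3d}
{\rm i}\hbar\,\partial_t\psi_i=\Big[-K_i\nabla^2+U_i(x)+\tfrac12k_ir^2
+\mu_i(\rho_i)+g\rho_j\Big]\psi_i .
\end{equation}
Here $\rho_i=|\psi_i|^2$ is normalized to the atom number $N_i$,
$g=2\pi\hbar^2a_{BF}(m_B+m_F)/(m_Bm_F)$, and $K_i=\hbar^2/(2\beta_im_i)$ with
$\beta_B=1$, $\beta_F=4$. The traps are given by $k_i=m_i\omega_\perp^2$ and
$U_i=\frac12m_i\omega_i^2|x|^2$, and we put $\lambda=\max_i\omega_i/\omega_\perp>0$.
The transverse oscillator quantum is
$\epsilon_i=\sqrt{2K_ik_i}=\hbar\omega_\perp/\sqrt{\beta_i}$.

For $a_B>0$ and $a_F\le0$ the bulk chemical potentials of Refs.~\cite{ga,kga} can be
written as
\begin{align}
\mu_B&=\frac{4\pi\hbar^2a_B\rho}{m_B}\,\frac{1+z}{1+z/2+C_Bz^{5/3}},
& z&=\alpha\sqrt{\rho a_B^3},\label{muB}\\
\mu_F&=\frac{\hbar^2(3\pi^2\rho)^{2/3}}{2m_F}\,\frac{1+z+\eta_FC_Fz^2}{1+2z+C_Fz^2},
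& z&=\frac{4|a_F|}{3\pi}(3\pi^2\rho)^{1/3}.\label{muF}
\end{align}
The constants are $\alpha=64/(3\sqrt\pi)$, the Bertsch parameters $\eta_B=4.7$ and
$\eta_F=0.415$, and
\[
C_B=\frac{4\pi}{\eta_B\alpha^{2/3}}\simeq0.509,\qquad
C_F=\frac{2-3(11-\ln4)/20}{1-\eta_F}\simeq0.954 .
\]
For spin-polarized fermions $\mu_F=\hbar^2(6\pi^2\rho)^{2/3}/(2m_F)$. The bulk energy
per atom and the bulk energy density of the mixture are
\begin{equation}
{\cal E}_i(\rho)=\frac1\rho\int_0^\rho\mu_i,\qquad
{\cal F}(\rho_B,\rho_F)=\sum_i\rho_i{\cal E}_i(\rho_i)+g\rho_B\rho_F .
\end{equation}
Ground states can be taken as $\psi_i=\sqrt{\rho_i}$. They minimize
\begin{align}
E[\rho]&=\sum_i\int\Big[K_i|\nabla_x\sqrt{\rho_i}|^2+U_i\rho_i\Big]dx\,dy
+\int E_\perp[\rho(x,\cdot)]\,dx,\label{E}\\
E_\perp[\rho]&=\int\Big\{\sum_i\Big[K_i|\nabla_y\sqrt{\rho_i}|^2
+\tfrac12k_ir^2\rho_i\Big]+{\cal F}\Big\}dy ,
\end{align}
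and we call the minimum $\Ed$.

{\it Stable mixtures}: Choose density ceilings $\rho_i^*$ and let $\kappa_i$ be the
infimum of $\mu_i'$ on $(0,\rho_i^*]$. We call the mixture stable if
\begin{equation}\label{stable}
\delta\equiv|g|/\sqrt{\kappa_B\kappa_F}<1 ,
\end{equation}
which is the usual criterion for the homogeneous mixture \cite{vps}. Below the
ceilings the Hessian of ${\cal F}$ is then at least
$(1-\delta)\,{\rm diag}(\kappa_B,\kappa_F)$, so ${\cal F}$ is convex and nonnegative.
For a stable mixture all minimizations are over densities $\rho_i\le\rho_i^*$. By
convexity, a nodeless stationary solution of Eq.~(\ref{3d}) that lies below the
ceilings is the minimizer.

For $g=0$ no ceilings are needed and we set $\delta=0$. For $g<0$ some restriction is
unavoidable, because $g\rho_B\rho_F$ dominates under compression and $E$ is unbounded
below. For $g>0$ the restriction is removed in Sec.~\ref{IVD}. We assume that the
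minima are attained. This follows from the standard compactness argument when both
$\omega_i>0$. When one $\omega_i$ vanishes, it means that this component is bound by
the other.

{\it Growth of the bulk energy}: Let $c_i=\rho\mu_i'(\rho)$. We show that $c_i>0$ and
\begin{equation}\label{index}
\frac12\le\gamma_i\equiv\frac{d\ln c_i}{d\ln\rho}\le\frac76
\end{equation}
along the whole crossover. At unitarity and for ideal fermions $\gamma_i=2/3$. In
general, let a dot denote $3\rho\,d/d\rho$ and put $L=\dot\mu/\mu-2$. Then
$c=\mu(2+L)/3$ and $3\gamma=2+L+\dot L/(2+L)$. For $L>-2$ the lower bound in
Eq.~(\ref{index}) is therefore equivalent to
\begin{equation}
X\equiv1+\tfrac52L+L^2+\dot L\ge0 .
\end{equation}
The numerator $A$ and denominator $Q$ of the last factor in Eq.~(\ref{muB}) or
(\ref{muF}) are sums of powers of $\rho^{1/3}$ with positive coefficients. Use the
terms of each sum as weights, and let $\nu_A,\nu_Q$ be the means and
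$\sigma_A^2,\sigma_Q^2$ the variances of the exponents. Then $\dot A/A=\nu_A$ and
$\dot\nu_A=\sigma_A^2$, and likewise for $Q$. Hence $\dot L=\sigma_A^2-\sigma_Q^2$.

For bosons $L=1+\nu_A-\nu_Q$. Since $z^{5/3}\le(4z+z^2)/3$,
\[
AQL=1+\tfrac94z+\tfrac12z^2-\tfrac32C_Bz^{5/3}\ge1 .
\]
Also $\nu_Q\ge\frac32z/(2+z)$, so $0<L\le1+\frac32z/[(1+z)(2+z)]<1.26$. With
$\dot L\le\sigma_A^2\le9/16$ this gives $\gamma_B<1.15$. Next,
$\sigma_A^2=\nu_A(\frac32-\nu_A)$ and $\sigma_Q^2\le\nu_Q(\frac52-\nu_Q)$ give
\[
X\ge\nu_A-\tfrac12+(3-2\nu_A)L+2L^2 .
\]
This is nonnegative if $\nu_A\ge\frac12$ or $L\ge\frac16$. If $\nu_A<\frac12$, then
$z<\frac12$ and $AQ<3$, so $L>\frac13$. Thus $X\ge0$ always.

For fermions
\[
L=\nu_A-\nu_Q=-\frac{z+2(1-\eta_F)C_Fz^2+(1-2\eta_F)C_Fz^3}{AQ}.
\]
We find $AQ(L+0.3)\ge0.3-0.1z-0.12z^2+0.36z^3$, which is positive both for $z\le1$
and for $z\ge1$. So $-0.3<L\le0$, and $\dot L\le1$ gives $\gamma_F\le5/6$. For
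normalized weights $p_0,p_1,p_2$ on the exponents $0,1,2$ one has
$2\sigma^2=\nu(2-\nu)+4p_0p_2-p_1^2$. The quantity $4p_0p_2-p_1^2$ is nonnegative for
$A$ because $4\eta_FC_F>1$, and nonpositive for $Q$ because $C_F<1$. Hence
$\dot L\ge L(2-\nu_A-\nu_Q)/2\ge-|L|$ and $X\ge1+\frac72L+L^2>0$. This completes the
proof of Eq.~(\ref{index}).

Since $\rho^2{\cal E}_i'=\int_0^\rho c_i$, the logarithmic slopes of $\rho{\cal E}_i'$
and of ${\cal E}_i$ also lie between $1/2$ and $7/6$. Therefore ${\cal E}_i$ is
increasing, and
\begin{equation}\label{conv}
{\cal E}_i\ \text{is convex in }\rho^{1/2},\quad
{\cal E}_i\ \text{is concave in }\rho^{7/6},\quad
{\cal E}_i(t\rho)\le t^{7/6}{\cal E}_i(\rho)\ \ (t\ge1).
\end{equation}

\section{Quasi-1D and quasi-2D reduction}
\label{III}

For given reduced densities $n_i$, define the transverse equation of state
\begin{equation}\label{e}
e(n_B,n_F)=\min\Big\{E_\perp[\rho]:\ \int\rho_i\,dy=n_i\Big\}.
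\end{equation}
Where the ceilings are not reached, $u_i=\sqrt{\rho_i}\equiv\sqrt{n_i}\,\Phi_i$ solves
\begin{equation}\label{trans}
H_iu_i\equiv\Big[-K_i\nabla_y^2+\tfrac12k_ir^2+v_i\Big]u_i=M_iu_i,\qquad
v_i=\mu_i(\rho_i)+g\rho_j .
\end{equation}
For a stable mixture $E_\perp$ is convex in $\rho$, see Eq.~(\ref{lagr}) below.
Averaging over rotations and reflections of $y$ shows that the minimizer can be taken
to depend on $r$ only. If $n_i>0$ then $u_i>0$, by the strong maximum principle
applied to Eq.~(\ref{trans}) near a supposed zero. Equation (\ref{trans}) is thus a
pair of ordinary differential equations. It contains neither the atom numbers nor the
weak trap, so it has to be solved only once for each $(n_B,n_F)$.

We insert $\psi_i=\phi_i(x,t)\Phi_i(y;n_B,n_F)$, with $n_i=|\phi_i|^2$, in the action
of Eq.~(\ref{3d}). As $\Phi_i$ is real and normalized, $\partial_t\Phi_i$ does not
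contribute. Omitting the term with $|\nabla_x\Phi_i|^2$ and varying $\phi_i$, we obtain
\begin{equation}\label{red}
{\rm i}\hbar\,\partial_t\phi_i=\Big[-K_i\nabla_x^2+U_i+M_i(n_B,n_F)\Big]\phi_i,
\qquad M_i=\frac{\partial e}{\partial n_i}.
\end{equation}
The Bose-Fermi coupling is contained in $e$, including the deformation of each
transverse profile by the other component. The reduced ground-state energy is
\begin{equation}\label{Ered}
\Er=\min_{\int n_i=N_i}\int\Big\{\sum_i\Big[K_i|\nabla_x\sqrt{n_i}|^2+U_in_i\Big]
+e(n_B,n_F)\Big\}dx .
\end{equation}

Let $\tilde E[\rho]$ be the functional (\ref{E}) with
$\int|\nabla_x\sqrt{\rho_i}|^2dy$ replaced by $|\nabla_x\sqrt{n_i}|^2$, where
$n_i=\int\rho_i\,dy$. Minimizing first in each slice $x={\rm const}$ shows that
$\min\tilde E=\Er$. The minimizer is the reduced ground state with its transverse
profiles attached, $\rho_i=n_i\Phi_i^2$. The Cauchy-Schwarz inequality gives
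$|\nabla_x\sqrt{n_i}|^2\le\int|\nabla_x\sqrt{\rho_i}|^2dy$ \cite{ho}, so
\begin{equation}\label{lower}
\tilde E[\rho]\le E[\rho],\qquad \Er\le\Ed .
\end{equation}
This is the nonlinear analogue of the lower-bound property of the Born-Oppenheimer
energy \cite{epstein}. It does not use convexity.

\section{Accuracy of the reduced equations}
\label{IV}

We now bound $\Ed-\Er$ from above. In this section $\rho$ denotes the minimizer of
$\tilde E$, $u_i=\sqrt{\rho_i}$, and
\begin{equation}\label{Z}
{\cal K}=\sum_iK_iN_i,\qquad{\cal S}=\sum_im_i\omega_i^2N_i,\qquad
Z=D\sqrt{{\cal K}{\cal S}/2}.
\end{equation}
For bosons alone, $Z=DN_B\hbar\omega_B/2$ is the zero-point energy of the weak trap.

\subsection{Stable mixture: uniform bound}
\label{IVA}

In the spirit of the coherent-state method of Thomas-Fermi theory \cite{lieb}, we
smooth both densities along $x$ with the same normalized Gaussian $G$, of variance
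$\tau$ in each direction:
\[
\hat\rho_i(x,y)=\int G(x-x')\rho_i(x',y)\,dx' .
\]
This preserves the atom numbers and the ceilings. Since $E_\perp$ is convex, Jensen's
inequality shows that $\int E_\perp dx$ does not increase. The energy in the weak trap
increases by $D{\cal S}\tau/2$. By the Cauchy-Schwarz inequality,
$|\nabla_x\hat\rho_i|^2/\hat\rho_i$ is at most the convolution of $|\nabla G|^2/G$ with
$\rho_i$. The longitudinal kinetic energy of $\hat\rho$ is therefore at most
$D{\cal K}/(4\tau)$. Thus $E[\hat\rho]\le\Er+D[{\cal K}/(4\tau)+{\cal S}\tau/2]$, and
the best $\tau$ gives
\begin{equation}\label{first}
0\le\Ed-\Er\le Z .
\end{equation}

To make this a relative error, note that ${\cal F}\ge0$ implies
$\Er\ge\frac d2\sum_iN_i\epsilon_i$. Also
\[
Z\le\frac{D\lambda}2\Big(\sum_iN_i\epsilon_i\Big)
\sqrt{\langle k/\epsilon\rangle\langle\epsilon/k\rangle},
\]
where the averages over the two components have weights proportional to
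$N_i\epsilon_i$. The product of the averages is largest for equal weights, and
$k_i/\epsilon_i\propto m_i\sqrt{\beta_i}$. We obtain
\begin{equation}\label{uniform}
0\le\frac{\Ed-\Er}{\Er}\le\frac Z\Er\le\frac Dd\,\chi\,\lambda,\qquad
\chi=\frac{m_B+2m_F}{2\sqrt{2m_Bm_F}} .
\end{equation}
The right-hand side contains neither the atom numbers nor the scattering lengths.

\subsection{Stable mixture: densities and second-order bound}
\label{IVB}

Let $\hat\rho_i=\hat u_i^2$ now be any admissible densities with the same atom numbers,
and let $\rho^t=(1-t)\rho+t\hat\rho$. Lagrange's identity gives, for each component,
\begin{equation}\label{lagr}
(1-t)|\nabla_yu|^2+t|\nabla_y\hat u|^2-\big|\nabla_y\sqrt{\rho^t}\big|^2
=t(1-t)\frac{|u\nabla_y\hat u-\hat u\nabla_yu|^2}{\rho^t}.
\end{equation}
The corresponding difference for ${\cal F}$ is at least
$\frac12t(1-t)(1-\delta)\sum_i\kappa_i(\hat\rho_i-\rho_i)^2$. The other terms of
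$\tilde E$ are convex or linear. We insert these facts in
$\tilde E[\rho^t]\ge\tilde E[\rho]$, divide by $t$ and let $t\to0$. Fatou's lemma yields
\begin{equation}\label{key}
\tilde E[\hat\rho]-\Er\ge\sum_i\int\Big[K_i\rho_i\Big|\nabla_y\frac{\hat u_i}{u_i}\Big|^2
+\frac{1-\delta}2\kappa_i(\hat\rho_i-\rho_i)^2\Big]dx\,dy .
\end{equation}
Taking for $\hat\rho$ the 3D ground state $\rho^{3D}$ and using Eq.~(\ref{lower}), we get
\begin{equation}\label{dens}
\sum_i\kappa_i\int\big(\rho_i^{3D}-n_i\Phi_i^2\big)^2dx\,dy\le\frac{2(\Ed-\Er)}{1-\delta}.
\end{equation}
Every bound on the energy error therefore also bounds the error of the full 3D densities.

We next apply Eq.~(\ref{key}) to a rigidly displaced cloud. A displacement costs very
little energy in a weak trap, so neighboring slices must have nearly the same profile.
Let $\Delta_i$ be the largest number such that, in every slice and for every function
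$f(r)$,
\begin{equation}\label{gap}
K_i\int\rho_i|\nabla_yf|^2dy\ge\Delta_i\min_{C}\int\rho_i(f-C)^2dy .
\end{equation}
When the ceilings are not reached, $\Delta_i$ is the spacing of the two lowest radial
levels of $H_i$, minimized over the slices. We show in Sec.~\ref{IVC} that it is then
positive, and we assume $\Delta_i>0$ here. A superscript $\perp$ will denote the part of
a function orthogonal to $\Phi_i$ in each slice. It is set to zero in slices with
$n_i=0$.

Let $\hat\rho$ be $\rho$ displaced by a distance $a$ along the coordinate $x_l$. Only the
trap energy changes. Its term linear in $a$ vanishes because $\rho$ is a minimizer, so
$\tilde E[\hat\rho]-\Er={\cal S}a^2/2$. Equations (\ref{key}) and (\ref{gap}) give
\begin{equation}\label{shift}
\sum_i\Delta_i\int|\hat u_i^\perp|^2dx\,dy\le\tfrac12{\cal S}a^2 .
\end{equation}
Let $\|\cdot\|$ be the $L^2$ norm in a slice. The component of $\hat u_i$ along $\Phi_i$
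is $(\hat n_i-\|\hat u_i^\perp\|^2)^{1/2}$, and hence
\[
\|\hat u_i-u_i\|\le\big|\sqrt{\hat n_i}-\sqrt{n_i}\big|+2\|\hat u_i^\perp\| .
\]
The difference quotients $(\hat u_i-u_i)/a$ are thus bounded in $L^2(\mathbb R^3)$. It
follows that $\partial u_i/\partial x_l$ is square integrable and that the quotients
converge to it. Dividing Eq.~(\ref{shift}) by $a^2$, letting $a\to0$ and summing over $l$,
we find
\[
\sum_i\Delta_i\int|(\nabla_xu_i)^\perp|^2dx\,dy\le\tfrac D2{\cal S}.
\]
The component of $\nabla_xu_i$ along $\Phi_i$ is $\nabla_x\sqrt{n_i}$. Therefore
$E[\rho]=\Er+\sum_iK_i\int|(\nabla_xu_i)^\perp|^2$, where the last term is the one omitted
in Eq.~(\ref{red}). Since $\Ed\le E[\rho]$,
\begin{equation}\label{second}
0\le\Ed-\Er\le\frac D2\,{\cal S}\,\max_i\frac{K_i}{\Delta_i}.
\end{equation}
As ${\cal S}\le\lambda^2\sum_ik_iN_i$, the error per atom is of second order in $\lambda$.

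\subsection{Transverse level spacing}
\label{IVC}

In this subsection the ceilings are assumed not to be reached. The radial levels of the
bare oscillator are $2\epsilon_i$ apart, so the min-max principle gives
\begin{equation}\label{gap0}
\Delta_i\ge2\epsilon_i-(\sup v_i-\inf v_i).
\end{equation}
More generally, the levels of $H_i$ are continuous under weak-$*$ convergence of bounded
potentials, and the lowest level is never degenerate. The spacing thus has a positive
minimum on the compact set of radial potentials with $|v_i|\le v^*$. For fixed
interactions and finite ceilings, $\Delta_i$ is consequently bounded away from zero,
independently of $\lambda$, $N_B$ and $N_F$.

For $g\le0$ we can go further. Symmetric decreasing rearrangement does not raise $E_\perp$,
so both profiles decrease with $r$ and $q_i\equiv-u_i'/(ru_i)\ge0$. Primes now denote
$d/dr$. Equation (\ref{trans}) becomes
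$K_i(rq_i'+d\,q_i-r^2q_i^2)+\frac12k_ir^2+v_i=M_i$. Differentiating it and putting
$Y=K_ir^{d+1}\rho_iq_i'$, we obtain
\begin{equation}\label{Y}
Y'=r^{d+1}\rho_iW,\qquad W=2K_iq_i^2+2c_iq_i+2g\rho_jq_j-k_i .
\end{equation}
The function $Y$ vanishes at $r=0$ and, by the Gaussian decay of $u_i$ and its derivatives,
at infinity. Let $\bar c_i$ be the value of $c_i$ at the peak density, and define $q_*$ by
\[
2K_iq_*=\sqrt{\bar c_i^2+\epsilon_i^2}-\bar c_i\ \ge\ \frac{\epsilon_i^2}{\epsilon_i+2\bar c_i}.
\]
Then $W<0$ wherever $q_i<q_*$. On a maximal interval with $q_i<q_*$, $Y$ would start from a
nonpositive value and decrease strictly. Then $q_i$ would keep decreasing, the interval
would extend to infinity, and $Y$ could not vanish there. Hence $q_i\ge q_*$ everywhere.

For $g=0$ we also have $q_i'\ge0$. To see this, suppose that $Y<0$ on a maximal interval.
There $q_i$ decreases, and so does $c_i$ by Eq.~(\ref{index}), so $W$ decreases. Thus $Y'$
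can change sign only from positive to negative. Since $Y$ vanishes at both ends, $Y\ge0$ on
the interval, which is a contradiction.

For a function $h(r)$ with $h(0)=0$, an integration by parts gives
\begin{equation}\label{hardy}
\int\rho_i\Big[h'^2+\frac{d-1}{r^2}h^2\Big]dy
=\int\rho_i\Big[r^2\{(h/r)'\}^2+2q_ih^2\Big]dy\ge2q_*\int\rho_ih^2dy .
\end{equation}
For $d=1$ the choice $h=f-f(0)$ proves $\Delta_i\ge2K_iq_*$. For $g=0$ and either $d$, let
$fu_i$ be the first excited radial state, with excitation energy $\Delta$. It satisfies
$-K_i[f''+((d-1)/r-2rq_i)f']=\Delta f$. We differentiate, multiply by $\rho_ih$ with $h=f'$,
and integrate:
\[
\Delta\int\rho_ih^2dy=K_i\int\rho_i\Big[h'^2+\frac{d-1}{r^2}h^2+2(rq_i)'h^2\Big]dy .
\]
This is the familiar gap argument for log-concave densities \cite{bl}. With
Eq.~(\ref{hardy}) and $(rq_i)'\ge q_*$, it gives $\Delta_i\ge4K_iq_*$.

We insert these estimates in Eq.~(\ref{second}), treating the components separately when
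$g=0$. The results are
\begin{align}
\Ed-\Er&\le\frac{D\lambda^2}8\sum_iN_i(\epsilon_i+2\bar c_i)
&&(g=0,\ D=1,2),\label{expl1}\\
\Ed-\Er&\le{\cal S}\max_i\frac{\epsilon_i+2\bar c_i}{2k_i}
&&(g<0,\ D=2).\label{expl2}
\end{align}
Equation (\ref{expl2}) includes the quasi-2D states of Ref.~\cite{kga} in which one
component is held in the plane only by its attraction to the other.

\subsection{Arbitrary Bose-Fermi repulsion}
\label{IVD}

We now drop Eq.~(\ref{stable}) and the ceilings, and allow any $g\ge0$. The components may
then separate along the weak directions, the strong directions or both. The transverse
profiles may jump from slice to slice, and $e$ may have kinks. We work at fixed chemical
potentials $\mu_i^0$. Let $\Omega_{3D}$ and $\Omega_{\rm red}$ be the minima of
$E-\sum_i\mu_i^0N_i$ and $\tilde E-\sum_i\mu_i^0N_i$. The quantities $N_i$, $Z$, $\Er$ and
$I=\int{\cal F}\,dx\,dy$ refer to the minimizer $\rho$ of the second problem.

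Smoothing would mix the components, so we use a trial state made of separate cells. Fix
$0<\theta\le1/4$. On an interval of length $\ell$ centered at the origin, take the function
that equals $(1-\theta)^{-1/2}$ in the middle and falls to zero as a quarter sine wave over a
length $\theta\ell$ at each end. Let $\zeta(x)$ be the product of $D$ such functions. Its
averages over the cell are
\[
\langle\zeta^2\rangle=1,\qquad
\langle|\nabla\zeta|^2\rangle=\frac{D\pi^2}{4\theta(1-\theta)\ell^2},\qquad
\langle x\zeta^2\rangle=0,\qquad
\langle|x|^2\zeta^2\rangle\le\frac{D\ell^2}{12}.
\]
For a lattice of points $x_n\in a+\ell\mathbb Z^D$ define
\[
\hat\rho_i(x,y)=\sum_n\zeta^2(x-x_n)\,\rho_i(x_n,y).
\]
Its grand potential is at least $\Omega_{3D}$ for every offset $a$. We average over $a$ in
one cell, which turns $\ell^D\sum_n$ into $\int dx$.

The averaged atom numbers, transverse kinetic energy and transverse trap energy are those of
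$\rho$. The longitudinal kinetic energy is ${\cal K}\langle|\nabla\zeta|^2\rangle$, and the
energy in the weak trap increases by at most $D{\cal S}\ell^2/24$. Equation (\ref{conv}) and
$g\ge0$ give ${\cal F}(\zeta^2\rho)\le\zeta^2(1-\theta)^{-7D/6}{\cal F}(\rho)$. Choosing the
best $\ell$, we obtain
\[
\Omega_{3D}-\Omega_{\rm red}\le\frac{\pi Z}{\sqrt{12\theta(1-\theta)}}
+\big[(1-\theta)^{-7D/6}-1\big]I\le\frac{\pi Z}{3\sqrt\theta}+3.83\,\theta I .
\]
We put $\bar I=\max(I,Z)$ and $\theta=\frac14(Z/\bar I)^{2/3}$. With Eq.~(\ref{lower}) this
gives
\begin{equation}\label{sep}
0\le\Omega_{3D}-\Omega_{\rm red}\le3.1\,Z^{2/3}\bar I^{1/3}
\le3.1\Big(\frac Dd\chi\lambda\Big)^{2/3}\Er .
\end{equation}
The last step holds for $D\chi\lambda\le d$. It uses $I\le\Er$ and the bound on $Z/\Er$ in
Eq.~(\ref{uniform}), which needs only ${\cal F}\ge0$.

\subsection{Phonon branches}
\label{IVE}

To test the time dependence in Eq.~(\ref{red}), consider a stable mixture that is uniform
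along $x$, with $U_i=0$, $n_i>0$ and the ceilings not reached. We linearize Eq.~(\ref{3d})
for perturbations that are radial in $y$ and have wave number $p\ne0$ along $x$. The other
transverse symmetries decouple from these. Define the two-component operators
\[
K={\rm diag}(K_i),\qquad L_-={\rm diag}(H_i-M_i),\qquad
(L_+)_{il}=(L_-)_{il}+2u_iu_l\frac{\partial^2{\cal F}}{\partial\rho_i\partial\rho_l}.
\]
The real part $f$ of the perturbation obeys
$(L_-+Kp^2)(L_++Kp^2)f=(\hbar\varpi)^2f$. The squared excitation energies are therefore the
min-max values of ${\cal N}/{\cal D}$, where
\[
{\cal N}=\langle f,(L_++Kp^2)f\rangle,\qquad{\cal D}=\langle f,(L_-+Kp^2)^{-1}f\rangle .
\]
In the same way, the two frequencies $\varpi_1^{\rm red}\le\varpi_2^{\rm red}$ of
Eq.~(\ref{red}) follow from ${\cal N}_0/{\cal D}_0$, with $\xi\in\mathbb R^2$ and
\[
{\cal N}_0={\cal A}+p^2\sum_iK_i\xi_i^2,\qquad
{\cal A}=2\sum_{i,l}\sqrt{n_in_l}\,\frac{\partial^2e}{\partial n_i\partial n_l}\xi_i\xi_l,
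\qquad{\cal D}_0=\sum_i\frac{\xi_i^2}{K_ip^2}.
\]

Write $f_i=\xi_i\Phi_i+f_i^\perp$ and $\Delta=\min_i\Delta_i$. Convexity gives $L_+\ge L_-$,
so $\langle f,L_+f\rangle\ge\Delta\|f^\perp\|^2$. By the implicit function theorem, $u$ is
then differentiable in $(n_B,n_F)$. Let $f^*$ be its variation for
$\delta n_i=2\sqrt{n_i}\xi_i$. Differentiating Eq.~(\ref{trans}) gives
$(L_+f^*)_i=\delta M_i\,u_i$. Hence $f^*$ minimizes $\langle f,L_+f\rangle$ at fixed $\xi$,
and the minimum is ${\cal A}$.

For every $f$ we thus have ${\cal N}\ge{\cal N}_0$, ${\cal N}\ge\Delta\|f^\perp\|^2$ and
${\cal D}\le{\cal D}_0+\|f^\perp\|^2/\Delta$. These give
${\cal D}/{\cal N}\le{\cal D}_0/{\cal N}_0+\Delta^{-2}$, the first term being absent if
$\xi=0$. On the two-dimensional space of the $f^*$ we have
$\|f^\perp\|^2\le{\cal A}/\Delta$. There ${\cal N}\le{\cal N}_0(1+K_{\max}p^2/\Delta)$ and
${\cal D}\ge{\cal D}_0$, with $K_{\max}=\max_iK_i$. For the two lowest 3D branches, the
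min-max principle now yields
\begin{equation}\label{phonon}
\Big[1+\Big(\frac{\hbar\varpi_s^{\rm red}}\Delta\Big)^2\Big]^{-1/2}
\le\frac{\varpi_s}{\varpi_s^{\rm red}}\le\Big[1+\frac{K_{\max}p^2}\Delta\Big]^{1/2},
\qquad s=1,2 .
\end{equation}
Both sound velocities of Eq.~(\ref{red}) are exact, as hydrodynamics suggests, and the
relative error of the dispersion is at most of order $p^2$.

The bounds (\ref{uniform}), (\ref{dens}), (\ref{second}), (\ref{sep}) and (\ref{phonon}) for
the reduced model (\ref{red}) are our main results.

\section{Analytic model equations for quasi-1D and quasi-2D mixtures}
\label{V}

The function $e$ requires the solution of Eq.~(\ref{trans}). At the cost of a few percent in
the intraspecies energy, it can be replaced by an expression in terms of the bulk functions.
Write $\rho_i=n_iw_i(y)$, where $w_i$ is normalized and has second moment
$s_i=\int r^2w_i\,dy$. All the constants below follow from
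\[
J_\nu\equiv\int(1-r^2)_+^\nu\,dy=\frac{\pi^{d/2}\,\Gamma(\nu+1)}{\Gamma(\nu+1+d/2)} .
\]

We begin with a lower bound. The uncertainty relation gives
$\int|\nabla\sqrt w|^2\ge d^2/(4s)$. We also need the moment-entropy inequality \cite{lyz}
\begin{equation}\label{moment}
\Big(\int w^{3/2}dy\Big)^2\ge b_-s^{-d/2}.
\end{equation}
To prove it, let $w_0=(A_1-A_2r^2)_+^2$ have the same norm and second moment as $w$.
Convexity gives $w^{3/2}-w_0^{3/2}\ge\frac32(A_1-A_2r^2)(w-w_0)$, and the right-hand side
integrates to zero. Evaluating $\int w_0^{3/2}$ gives $b_-$ in Table~\ref{tab}. By
Eq.~(\ref{conv}) and Jensen's inequality,
$\int w\,{\cal E}_i(nw)\,dy\ge{\cal E}_i(b_-ns^{-d/2})$. The transverse energy without the
Bose-Fermi term is therefore at least
\begin{equation}\label{eminus}
e_-=\sum_in_i\min_{s}\Big[\frac{d^2K_i}{4s}+\frac{k_is}2
+{\cal E}_i\Big(\frac{b_-n_i}{s^{d/2}}\Big)\Big].
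\end{equation}

For an upper bound we take $w_i=(1-r^2/R_i^2)_+^4/(J_4R_i^d)$ with $R_i^2=(d+10)s_i/d$.
Profiles of this $q$-Gaussian type have been used for condensates in Ref.~\cite{nicolin}.
Direct integration gives $\int|\nabla\sqrt w|^2=\Lambda d^2/(4s)$ and
$(\int w^{13/6})^{6/7}=b_+s^{-d/2}$. The concavity in Eq.~(\ref{conv}) then gives
$\int w\,{\cal E}_i(nw)\,dy\le{\cal E}_i(b_+ns^{-d/2})$. The overlap of the two profiles is
\[
O(s_B,s_F)=\int w_Bw_F\,dy=\frac{1}{J_4R_>^d}\,
{}_2F_1\Big(-4,\frac d2;\frac d2+5;\frac{R_<^2}{R_>^2}\Big),
\]
where $R_<$ and $R_>$ are the smaller and larger radius. The hypergeometric function is a
polynomial of degree four. Hence $e\le e_+$, with
\begin{equation}\label{eplus}
e_+=\min_{s_B,s_F}\Big\{\sum_in_i\Big[\frac{\Lambda d^2K_i}{4s_i}+\frac{k_is_i}2
+{\cal E}_i\Big(\frac{b_+n_i}{s_i^{d/2}}\Big)\Big]+g\,n_Bn_FO\Big\}.
\end{equation}
The minimum is over widths for which the profiles respect the ceilings. When this constraint
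is inactive, the chemical potentials to be used in Eq.~(\ref{red}) are
\begin{equation}\label{Mplus}
\frac{\partial e_+}{\partial n_i}=\frac{\Lambda d^2K_i}{4s_i}+\frac{k_is_i}2
+\mu_i\Big(\frac{b_+n_i}{s_i^{d/2}}\Big)+g\,n_jO ,
\end{equation}
evaluated at the minimizing widths. They contain the 3D functions (\ref{muB}) and (\ref{muF})
themselves, so no further Pad\'e approximation is needed.

\begin{table}[ht]
\centering
\caption{Constants of the analytic model.}\label{tab}
\begin{tabular}{lcccc}
\hline
 & $\Lambda$ & $b_-$ & $b_+$ & $\Theta$\\
\hline
quasi-1D ($d=2$) & $10/9$ & $27/(64\pi)\simeq0.13429$ & $0.15075$ & $1.065$\\
quasi-2D ($d=1$) & $12/11$ & $135/(196\sqrt7)\simeq0.26033$ & $0.27682$ & $1.047$\\
\hline
\end{tabular}
\end{table}

To estimate the error, let $s_i^-$ be the minimizers in Eq.~(\ref{eminus}). We evaluate
Eq.~(\ref{eplus}) at $s_i=\Theta s_i^-$, assuming that these profiles respect the ceilings.
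The values of $\Theta$ in Table~\ref{tab} satisfy $\Lambda\le\Theta^2$ and
$[b_+/(b_-\Theta^{d/2})]^{7/6}\le\Theta$. By Eq.~(\ref{conv}), each of the three intraspecies
terms is then at most $\Theta$ times its counterpart in $e_-$. Below the ceilings
$\rho_i{\cal E}_i\ge\kappa_i\rho_i^2/2$, so
$|g|\rho_B\rho_F\le\delta\sum_i\rho_i{\cal E}_i$. For $g\ge0$ it follows that $e\ge e_-$ and
$e_+\le(1+\delta)\Theta e_-$. For $g\le0$ it follows that $e\ge(1-\delta)e_-$ and
$e_+\le\Theta e_-$. In both cases
\begin{equation}\label{bracket}
e\le e_+\le\frac\Theta{1-\delta}\,e .
\end{equation}
Replacing $e$ by $e_+$ in Eq.~(\ref{Ered}) raises the energy by at most the same factor. For
$g=0$ the bound is $6.5\%$ in quasi-1D and $4.7\%$ in quasi-2D, at all densities and all
intraspecies scattering lengths. Unlike the errors of Sec.~\ref{IV}, this one does not vanish
with $\lambda$.

\section{Results and comparison with earlier reductions}
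\label{VI}

{\it Size of the bounds}: We have $\chi\simeq1.037$ for $^7$Li-$^6$Li and $\chi\simeq1.815$
for $^{133}$Cs-$^6$Li. For $\lambda=0.01$, a ratio used in Ref.~\cite{kga},
Eq.~(\ref{uniform}) limits the energy error of these mixtures to $0.52\%$ and $0.91\%$ in
quasi-1D, and to $2.1\%$ and $3.7\%$ in quasi-2D. These numbers hold for every stable mixture
in such a trap. Unless the density is very high, the second-order bound is much smaller. In
the same quasi-1D trap with $g=0$, Eq.~(\ref{expl1}) gives at most
$1.25\times10^{-5}(\epsilon_i+2\bar c_i)$ per atom. For $\bar c_i\sim\epsilon_i$ this is below
one percent of the zero-point energy of the weak trap.

{\it Range of stability}: The most repulsive example of Ref.~\cite{kga} is $^7$Li-$^6$Li with
$a_B=50a_0$ and $a_{BF}=100a_0$, where $a_0$ is the Bohr radius. Take
$\rho_B^*=10^{15}\,{\rm cm}^{-3}$ and $\rho_F^*=10^{13}\,{\rm cm}^{-3}$. Then
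$\kappa_B=4\pi\hbar^2a_B/m_B$. Since $L>-0.3$, $\mu_F'$ is at least $0.85\,\eta_F$ times its
ideal-gas value. This gives $\delta<0.52$ for every $a_F\le0$. Condition (\ref{stable}) does
not prevent one component from having a density minimum at the center of the trap.

{\it Frozen Gaussians}: To compare worst-case errors it is enough to take $g=0$ and one
component. We let $N\to\infty$ at fixed $\lambda$, so that the Thomas-Fermi approximation
becomes exact. For $\mu\propto\rho^{2/3}$ the 3D energy per atom grows as $N^{1/3}$. The model
of Ref.~\cite{kga} has $M\propto n^{2/3}$ at all densities, which gives $N^{1/2}$ in quasi-1D
and $N^{2/5}$ in quasi-2D. Its relative error therefore diverges as $N^{1/6}$ or $N^{1/15}$,
however small $\lambda$ is.

There is also a difference at low density. The fermionic Gaussian of Ref.~\cite{kga} has
squared width $\hbar/(m_F\omega_\perp)$. The oscillator ground state of Eq.~(\ref{3d}), with
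$\beta_F=4$, has half this value, as in Ref.~\cite{as09}. The leading fermionic nonlinearity of
Ref.~\cite{kga} is thus too small by a factor $2^{d/3}$ as $n_F\to0$. Equation (\ref{red}) is
correct in both limits.

{\it Gaussians of variable width}: In the same limit $N\to\infty$, the reductions of
Refs.~\cite{spr,as09,diaz} give the right exponent but the wrong coefficient. For
$\mu\propto\rho^\gamma$ the profile enters only through $s^{d/2}(\int w^{1+\gamma})^{1/\gamma}$.
In quasi-1D a Gaussian exceeds the Thomas-Fermi value of this quantity by a factor $9/8$ for
$\gamma=1$, and by $(3/5)^{3/2}(7/5)^{5/2}\simeq1.078$ for $\gamma=2/3$. The latter factor is
visible in Eqs.~(4.11) and (4.12) of Ref.~\cite{as09}. Its effect on the energy per atom is that
of multiplying $N$ by the same factor. The limiting errors are $(9/8)^{2/5}-1\simeq4.8\%$ and
$1.078^{1/3}-1\simeq2.5\%$, independently of $\lambda$. The error of Eq.~(\ref{red}) tends to
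zero in this limit, by Eq.~(\ref{first}).

{\it Interpolation formulas}: For a quasi-1D mean-field condensate, the formula
$M=\hbar\omega_\perp\sqrt{1+4a_Bn}$ of Ref.~\cite{mmd} is correct at both ends of the
dimensional crossover and accurate in between. It is not exact: its coefficient of $(a_Bn)^2$
is $-2\hbar\omega_\perp$, whereas perturbation theory \cite{tc} gives
$-6\ln(4/3)\hbar\omega_\perp$. A finite error therefore remains when $\lambda\to0$ at fixed
$a_Bn$. Equation (\ref{expl1}) also holds for $\mu\propto\rho$, since its proof uses only that
$c$ is positive and increasing. It shows that this residual error comes entirely from the
interpolation.

\section{Summary}
\label{VII}

We have reduced the 3D Bose-Fermi crossover model to quasi-1D and quasi-2D equations whose
nonlinearity is the exact transverse equation of state, and we have bounded the error of the
reduction. For a stable mixture the relative error of the ground-state energy is at most
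$(D/d)\chi\lambda$, from weak coupling to unitarity and from frozen to Thomas-Fermi transverse
profiles. The densities and the two phonon branches are also controlled. A further bound of
order $\lambda^2$ holds for stable mixtures. Its constant is explicit for uncoupled components,
for attractive quasi-2D mixtures, and whenever the right-hand side of Eq.~(\ref{gap0}) is
positive. In the other cases it has to be obtained from the radial problem. For arbitrary
repulsion the error of the grand potential, relative to the energy, is at most of order
$\lambda^{2/3}$.

We have not bounded the error of the nonlinear time evolution, nor that of a mixture violating
Eq.~(\ref{stable}) at fixed atom numbers. We do not claim that the exponent $2/3$ is optimal.

\section*{Data Availability}

No data were generated or analyzed in this work.

\end{document}
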